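\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Clop}{Clop}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Nstar}{\N^*}
\newcommand{\Poset}{{\mathbb P}}
\newcommand{\Sposet}{{\mathbb S}}
\newcommand{\Balg}{{\mathfrak B}}
\newcommand{\cont}{{\mathfrak c}}

\title[Tie-sets and 2-to-1 images of $\Nstar$]
{Tie-sets and 2-to-1 images of $\Nstar$ that do not embed in $\beta\N$}
\author{Claude}
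\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dow and Shelah joined the halves of two symmetric tie-points to obtain,
consistently, a 2-to-1 continuous image of $\Nstar$ that is not
homeomorphic to $\Nstar$. Using a tie-set instead, we obtain a model
with $2^{\cont}$ pairwise non-homeomorphic 2-to-1 images of $\Nstar$,
none of which even embeds in $\beta\N$. We also show that in the model
of Dow and Shelah the two halves themselves fail to be copies of
$\Nstar$. Thus the orbit space of an involution of $\Nstar$ need not be
homeomorphic to $\Nstar$, which answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}

Following \cite{DS1}, call a subset $T$ of a compact space $X$ a
\emph{tie-set}, witnessed by $A,B$, when $A$ and $B$ are closed sets
that cover $X$, meet exactly in $T$, and each contain $T$ as a nowhere
dense subset. The tie-set is \emph{symmetric} if some involution $F$ of
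$X$ has $\fix(F)=T$ and $F[A]=B$. In that case $A$ is a copy of the
orbit space $X/F$. When $T=\{x\}$ we speak of a \emph{tie-point}.

Let $T_0,T_1$ be symmetric tie-sets of $\Nstar$, witnessed by $A_0,B_0$
and $A_1,B_1$, and let $h:T_0\to T_1$ be a homeomorphism. We write
$A_0\bowtie_h A_1$ for the space that results from $A_0\oplus A_1$ when
each $t\in T_0$ is identified with $h(t)$. For tie-points $x,y$ we write
$A_0\bowtie_{x=y}A_1$. Folding one copy of $\Nstar$ onto $A_0$ and
another onto $A_1$ gives a continuous map of
$\Nstar\oplus\Nstar\cong\Nstar$ onto $A_0\bowtie_hA_1$. This map is
\emph{2-to-1}, meaning that every fibre has exactly two points.

All 2-to-1 images of $\Nstar$ are homeomorphic to $\Nstar$ under CH
\cite{DT} and under PFA \cite{Dow}. Dow and Shelah
\cite[Theorem 1.1]{DS2} proved it consistent that some space
$A_0\bowtie_{x=y}A_1$ is not. Our main result is the following.

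\begin{theorem}\label{main}
It is consistent with $\mathrm{MA}+\cont=\aleph_2$ that $\Nstar$ has a
symmetric tie-set $T$, witnessed by $A,B$, and that there are $2^{\cont}$
autohomeomorphisms $h$ of $T$ for which the spaces $A\bowtie_hA$ are
pairwise non-homeomorphic and do not embed in any basically disconnected
space.
\end{theorem}

\begin{corollary}
It is consistent that $\Nstar$ has $2^{\cont}$ pairwise non-homeomorphic
2-to-1 images, none of which is homeomorphic to a subspace of $\beta\N$.
\end{corollary}

The number $2^{\cont}$ is the largest possible, since a Hausdorff image
of $\Nstar$ is determined by a subalgebra of $C(\Nstar)$. Consistent
examples of compact zero-dimensional $F$-spaces of weight $\cont$ that do
not embed in $\beta\N$ are known from \cite{vDvM,DV}. The point here is
that a 2-to-1 map on $\Nstar$ suffices to destroy embeddability. The
suggestion to build 2-to-1 maps from larger fixed point sets is made in
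\cite{DS1}.

Our second theorem strengthens \cite[Theorem 1.1]{DS2} in its original
setting of tie-points. As in \cite{DS2}, $\tau(x)=2$ means that
$\Nstar\setminus\{x\}$ can be divided into two, but not three, relatively
clopen sets that accumulate at $x$.

\begin{theorem}\label{two}
It is consistent with $\mathrm{MA}+\cont=\aleph_2$ that there are
symmetric tie-points $x,y$ of $\Nstar$, witnessed by $A_0,B_0$ and
$A_1,B_1$, such that $\tau(x)=\tau(y)=2$ and none of the three spaces
$A_0$, $A_1$, $A_0\bowtie_{x=y}A_1$ is homeomorphic to $\Nstar$.
\end{theorem}

It is asked in \cite{DS1} whether $\Nstar/F\cong\Nstar$ for every
involution $F$. A tie-point with neither half homeomorphic to $\Nstar$ is
given in \cite[Theorem 1.2]{DS2}, but it is not symmetric, and the
symmetric case is recorded as open in \cite{DS3}. Theorem~\ref{two}
settles both problems. Its proof also answers all three parts of
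\cite[Question 4.1]{DS2}.

The two theorems are proved in different forcing extensions of a model
of PFA. The posets are variants of Veli\v{c}kovi\'c's poset $\Poset_2$
from \cite{Vel}, and their definition is calibrated to the next lemma. A
\emph{matching} $m$ is a family of disjoint two-element sets. We identify
it with the corresponding involution of $\dom m=\bigcup m$, and call it a
\emph{perfect matching of} $\dom m$.

\begin{lemma}\label{finite}
Let $k\geq2$ be even and let $X$ be a finite set of even size at least
$k+2k^3(k!)^2$. Suppose that a function $f^v_m$ with domain $X$ is given
for each $v<k$ and each perfect matching $m$ of $X$. Then there are
$R\in[X]^k$ and a perfect matching $m_0$ of $X\setminus R$ with the
following property. If $m,m'\supset m_0$ and $v,v'<k$ are such that
$f^v_m$ and $f^{v'}_{m'}$ agree on $X\setminus R$, then
$f^v_m(i)=f^{v'}_{m'}(i)$ whenever $m(i)=m'(i)$.
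\end{lemma}

\begin{proof}
Fix $R_0\in[X]^k$ and a perfect matching $\mu_0$ of $X\setminus R_0$. Let
$\sigma$ be a uniformly random permutation of $X$, and write $\sigma\mu$
for the image of a matching $\mu$ under $\sigma$.

Consider $v,v'<k$, perfect matchings $\mu,\mu'\supset\mu_0$ of $X$, and a
pair $P\in(\mu\cap\mu')\setminus\mu_0$. Put
$\mathcal E=\mu_0\cup\{P\}$. For $Q\in\mathcal E$ let $\Omega_Q$ be the
event that $Q$ is the only member of $\mathcal E$ on whose $\sigma$-image
the functions $f^v_{\sigma\mu}$ and $f^{v'}_{\sigma\mu'}$ differ. These
events are disjoint. A permutation $\xi$ that interchanges $P$ with $Q$
and fixes all other points preserves both $\mu$ and $\mu'$. Hence
$\sigma\xi\in\Omega_P$ if and only if $\sigma\in\Omega_Q$. The events
therefore have equal probability, and that of $\Omega_P$ is at most
$1/|\mathcal E|<1/(k^3(k!)^2)$.

There are at most $k^3(k!)^2$ tuples $(v,v',\mu,\mu',P)$, so some $\sigma$
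avoids $\Omega_P$ for all of them. Take $R=\sigma[R_0]$ and
$m_0=\sigma\mu_0$.
\end{proof}

Fix an increasing function $\gamma$ from the positive even integers to
themselves such that $\gamma(k)\geq k+2k^3(k!)^2$, and such that every
colouring of the points, or of the pairs, of a set of size $\gamma(k)$
with $2^k$ colours has a homogeneous set of size $k$.

Discarding $0$ and $1$, we regard $\N$ as the union of the \emph{blocks}
$I_n=[2^n,2^{n+1})$, $n\geq1$. From now on each pair of a matching is
required to lie within a block. Given a sequence $w$ of positive
integers, put
\[
 t_0(n)=2w(n),\qquad t_{\ell+1}(n)=\gamma(t_\ell(n)).
\]
Call $w$ \emph{slow} if, for each $\ell$, $t_\ell(n)\leq2^n$ for almost
all $n$. The constant $1$ is slow, and so are some sequences that tend to
infinity. A set $R\subset\N$ is \emph{large} if for each $\ell$ there are
infinitely many $n$ with $|R\cap I_n|\geq t_\ell(n)$. If the union of two
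sets is large then one of them is large. Removing a bounded number of
points from each block preserves largeness.

\begin{definition}
Let $w$ be slow and $\nu\in\{1,2\}$. For $e<\nu$ let
$N^e=\bigcup\{I_n:n\equiv e\pmod\nu\}$. A \emph{condition} is a matching
$p$ such that $R_p=\N\setminus\dom p$ has large intersection with each
$N^e$. The poset $\Poset=\Poset(w,\nu)$ consists of the conditions, with
$q$ stronger than $p$ when $p\subset^*q$. The poset $\Sposet$ has the same
conditions, with $q$ stronger than $p$ when $p\subset q$.
\end{definition}

Thus $\Poset(1,1)$ is $\Poset_2$, and $\Poset(1,2)$ is equivalent to the
part of $\Poset_2\times\Poset_2$ below a condition. The latter yields
Theorem~\ref{two}. Theorem~\ref{main} comes from $\Poset(w,1)$ with
$w\to\infty$. To \emph{fill} a set means to add a perfect matching of it
to a condition.

\begin{lemma}\label{basic}
\begin{enumerate}
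\item If $p\subset^*q$, then some finite modification of $q$ contains $p$.
Hence the identity map is a projection of $\Sposet$ onto $\Poset$.
\item Suppose that for each $n$ the points, or the pairs, of $I_n$ are
coloured with $2^{w(n)}$ colours. Then densely many $q$ have
$R_q\cap I_n$ homogeneous for all $n$.
\item Given $\Sposet$-names $\dot\alpha_j$ $(j<\omega)$ for ordinals,
densely many $q\in\Sposet$ have the following property: for each $j$ there
is an $n$ such that $q\cup m$ decides $\dot\alpha_j$ for every perfect
matching $m$ of $R_q\cap2^n$. The poset $\Sposet$ is proper and
$\omega^\omega$-bounding.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), replace $q$ by $p$ on finitely many blocks.

For (2), start with $p$. In each block take the largest $\ell$ with
$t_{\ell+1}(n)\leq|R_p\cap I_n|$, keep a homogeneous subset of
$R_p\cap I_n$ of size $t_\ell(n)$, and fill the rest. If there is no such
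$\ell$, fill all of $R_p\cap I_n$.

For (3), construct $p_0\subset p_1\subset\cdots$ and $n_0<n_1<\cdots$ as
follows. Choose $n_j$ so that each $N^e$ contains a block $I_n$ with
$j\leq n<n_j$ and $|R_{p_j}\cap I_n|\geq t_j(n)$. Treat the finitely many
perfect matchings $m$ of $R_{p_j}\cap2^{n_j}$ in turn, adding no pairs
below $2^{n_j}$, to obtain $p_{j+1}$ such that each $p_{j+1}\cup m$ decides
$\dot\alpha_j$. Then $q=\bigcup_jp_j$ is as required. It allows only
finitely many values for each $\dot\alpha_j$, which gives the bounding
property. If the $\dot\alpha_j$ list the names for ordinals in a countable
elementary submodel, and the $p_j$ are chosen in that model, then $q$ is
generic for it.
\end{proof}

Throughout, $V$ is a model of PFA and $G$ is $\Poset$-generic over $V$.
The quotient $\Sposet/G$ is the set $G$ with the order of $\Sposet$. We let
$H$ be generic for it over $V[G]$. Then $H$ is $\Sposet$-generic over $V$
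and generates $G$, and $s=\bigcup H$ is a perfect matching of $\N$ that
almost contains each member of $G$. The method of studying $V[G]$ through
such an auxiliary extension is due to Shelah and Stepr\=ans \cite{SS,St}
and is also used in \cite{DS2}. We need the following form of it.

\begin{lemma}[PFA]\label{transfer}
Let $p\in\Sposet$, let $\dot Q$ be an $\Sposet$-name for a proper poset,
and let $\aleph_1$ subsets of $\Sposet*\dot Q$ be given, each dense below
$p$. Then there are a directed set $\mathfrak F$ of conditions below $p$
that meets all of them, and a $q\in\Poset$ that almost contains the first
coordinate of every member of $\mathfrak F$.
\end{lemma}

\begin{proof}
By PFA there is such an $\mathfrak F$ of size at most $\aleph_1$ for which
the union of the first coordinates is a perfect matching $m$ of $\N$. Fix
$e<\nu$. For a first coordinate $r$ and $\ell<\omega$, let
$\mathcal X_{r,\ell}$ consist of the $m$-invariant sets $X$ such that
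$X\subset R_r\cap I_n$ and $|X|\geq t_\ell(n)$ for some $I_n\subset N^e$.
The $\mathcal X_{r,\ell}$ form a downward directed family of infinite
subsets of a countable set. As $\mathfrak p>\aleph_1$, they have an
infinite pseudointersection. Its union $R^e\subset N^e$ is large,
$m$-invariant, and almost contained in each $R_r$. Let $q$ be the
restriction of $m$ to $\N\setminus\bigcup_eR^e$.
\end{proof}

\begin{corollary}[PFA]\label{directed}
The poset $\Poset$ adds no $\omega_1$-sequences of elements of $V$. In
$V[G]$ we have $\mathrm{MA}+\cont=\aleph_2$, any $\aleph_1$ members of $G$
are almost contained in a single member of $G$, and $\Sposet/G$ is ccc.
\end{corollary}

\begin{proof}
Dense open subsets of $\Poset$ are dense in $\Sposet$, so the first claim
is Lemma~\ref{transfer} with trivial $\dot Q$. Since $|\Poset|=\aleph_2$,
cardinals are preserved. So is $\mathrm{MA}_{\aleph_1}$, which need only
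be checked for posets of size $\aleph_1$.

Any sequence $p_\alpha\in G$ $(\alpha<\omega_1)$ lies in $V$. Some $q\in G$
is, for each $\alpha$, either stronger than or incompatible with
$p_\alpha$, and hence almost contains every $p_\alpha$. For some $n$ there
are $\alpha\neq\beta$ such that $p_\alpha$ and $p_\beta$ agree below $2^n$
and are contained in $q$ from $2^n$ on. A finite modification of $q$
contains both, so $\Sposet/G$ is ccc.
\end{proof}

An \emph{open graph} on a space $Y$ is an open, symmetric, irreflexive
relation on $Y$. We use a theorem of Todor\v{c}evi\'c \cite{Tod}: if $Y$ is
separable metrizable and is not a countable union of independent sets,
then some proper poset adds an uncountable clique.

\begin{lemma}[PFA]\label{graph}
In $V[G]$, let $Y$ be a subspace of a Polish space, with an open graph
that has no uncountable clique. Then in $V[H]$ the set $Y$ is a countable
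union of independent sets.
\end{lemma}

\begin{proof}
The Polish space, and an open set whose trace on $Y^2$ is the graph, are
coded in $V$, and we may take $Y\subset V$. If the lemma fails, some
$p\in H$ forces the hypothesis in $\Poset$ and the failure of the
conclusion in $\Sposet$. Let $\dot Q$ name a proper poset that adds a
clique $\{\dot y_\alpha:\alpha<\omega_1\}$. For each $\alpha$, densely many
$(r,\dot u)$ below $p$ force $\dot y_\alpha=y$ for some $y\in V$ such that
$r\Vdash_{\Poset}y\in\dot Y$. Lemma~\ref{transfer} now gives uncountably
many pairwise adjacent points in $V$, and a $q\supset^*p$ that forces all
of them into $\dot Y$. This contradicts the choice of $p$.
\end{proof}

The next lemma is used in the proofs of both theorems. It does for
matchings what \cite[Lemma 3.1]{DS2} does for partial functions into $2$,
with Lemma~\ref{finite} as the new ingredient.

\begin{lemma}[PFA]\label{local}
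In $V[G]$, let $f_p:\dom p\to\omega$ $(p\in G)$ satisfy $f_p\subset^*f_q$
whenever $p\subset^*q$. Then there are $p\in G$ and
$\varphi:\N^2\to\omega$ such that, for every $q\in G$,
\[
 f_q(i)=\varphi(i,q(i))\quad\text{for almost all }
 i\in\dom q\setminus\dom p .
\]
\end{lemma}

\begin{proof}
Join $f_p$ and $f_q$ if they disagree at a point of their common domain.
This graph is open. Any $\aleph_1$ of the functions are almost contained
in a single $f_q$, so two of them are compatible, by the counting argument
in Corollary~\ref{directed}. By Lemma~\ref{graph}, in $V[H]$ we have
$G=\bigcup_kG_k$, where each $\bigcup\{f_p:p\in G_k\}$ is a function. Since
$\Sposet/G$ is ccc, $(G,\subset^*)$ is still countably directed in $V[H]$,
so some $G_k$ is cofinal. Hence there is $f:\N\to\omega$ in $V[H]$ that
almost contains every $f_p$.

Let $r\in\Sposet$ be any condition forcing that
$\dot f\restriction\dom p\in V$ for all $p\in\dot G$. By genericity it
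suffices to find, in $V$, a condition $q\supset r$ and a function
$\varphi$ such that
\begin{equation}\label{reading}
 q\Vdash_{\Sposet}\dot f(i)=\varphi(i,\dot s(i))\text{ for all }i\in R_q .
\end{equation}

We may assume that $r$ satisfies Lemma~\ref{basic}(3) for the names
$\dot f(i)$. Recursively choose $n_0<n_1<\cdots$ with
$n_j\equiv j\pmod\nu$, and $\ell_j\geq j$, so that the following hold for
$X_j=R_r\cap I_{n_j}$ and $k_j=t_{\ell_j}(n_j)$:
\begin{itemize}
\item $\bigcup_{i<j}X_i$ has at most $k_j$ perfect matchings;
\item $|X_j|\geq\gamma(k_j)$;
\item $r\cup m$ decides $\dot f\restriction X_j$ for every perfect
matching $m$ of $R_r\cap2^{n_{j+1}}$.
\end{itemize}
Fill $R_r\setminus\bigcup_jX_j$ to get a condition $r'$. If $v$ and $m$ are
perfect matchings of $\bigcup_{i<j}X_i$ and $X_j$ respectively, then
$r'\cup v\cup m$ forces a value $f^v_m$ on $\dot f\restriction X_j$. Apply
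Lemma~\ref{finite} to these functions, obtaining $R_j\in[X_j]^{k_j}$ and a
perfect matching $m_j$ of $X_j\setminus R_j$. Then
$p=r'\cup\bigcup_jm_j$ is a condition. Choose $q\supset p$ that decides
$\dot f\restriction\dom p$.

Fix $j$ and consider the pairs $(v,m)$ that are compatible with $q$. The
corresponding functions $f^v_m$ all agree on
$X_j\setminus R_j\subset\dom p$. By Lemma~\ref{finite}, the value
$f^v_m(i)$ for such pairs depends only on $i$ and $m(i)$. Calling it
$\varphi(i,m(i))$, we obtain \eqref{reading}.
\end{proof}

We can now describe the generic tie-set. By Lemma~\ref{basic}(2), and by
filling unwanted blocks, the sets $R_p\cap N^e$ $(p\in G)$ generate an
ultrafilter $x^e$. It is a $P$-point by Corollary~\ref{directed}. Let
$M=\bigcup_nI_n\times w(n)$, let $\pi:M\to\N$ be the projection, and for
$a\subset\N$ write $[a]=(\pi^{-1}[a])^*$. Put
$a_p=\{i\in\dom p:i<p(i)\}$ and
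\[
 T=\bigcap_{p\in G}[R_p],\qquad
 A=T\cup\bigcup_{p\in G}[a_p],\qquad
 B=T\cup\bigcup_{p\in G}[\dom p\setminus a_p].
\]
Define $F:M^*\to M^*$ to be the identity on $T$, and on $[\dom p]$ the map
induced by $(i,j)\mapsto(p(i),j)$. A set $Y\subset M$ is \emph{flat} if it
has the form $\bigcup_nI_n\times Y_n$.

\begin{proposition}[PFA]\label{tie}
The following hold in $V[G]$.
\begin{enumerate}
\item Each clopen subset of $M^*$ agrees on some $[R_p]$, $p\in G$, with
$Y^*$ for a flat set $Y$.
\item $T$ is a $P$-set and a symmetric tie-set of $M^*$, witnessed by
$A,B$ and the involution $F$.
\item Each relatively clopen subset of $A\setminus T$ is the trace of a
clopen subset of $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Given $Z\subset M$, colour $i\in I_n$ by $\{j:(i,j)\in Z\}$ and use
Lemma~\ref{basic}(2).

(2) By Corollary~\ref{directed}, $T$ is a $P$-set. The sets $A$ and $B$ are
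closed, cover $M^*$, meet in $T$, and are interchanged by $F$. If $Y$ is
flat, then $Y^*\cap[R_p]$ is $F$-invariant. So by (1) the involution $F$
sends clopen sets to clopen sets, and it is continuous.

It remains to see that $Y^*\cap[R_p]$ meets $A\setminus T$ whenever it
meets $T$. In that case $\pi[Y]\cap R_q$ is infinite for all $q\in G$. Any
$q\supset^*p$ for which this intersection is infinite can be extended by
one pair in each of infinitely many blocks of $\pi[Y]$. So
$\pi[Y]\cap R_p\cap a_q$ is infinite for some $q\in G$, as required.

(3) Given such a set $U$, choose $Z_p\subset\pi^{-1}[a_p]$ with
$Z_p^*=U\cap[a_p]$, and let $f_p(i)=\{j:(i,j)\in Z_p\}$ for $i\in\dom p$.
These functions take values in a countable set, so Lemma~\ref{local} gives
$p$ and $\varphi$. We may assume that $\varphi(i,i')\subset w(n)$ for
$i\in I_n$. By Lemma~\ref{basic}(2), after strengthening $p$, the value
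$\varphi(i,i')$ is a constant $Y_n$ for $i<i'$ in $R_p\cap I_n$. If $Y$ is
the resulting flat set, then $U$ and $Y^*$ agree on
$[R_p]\cap(A\setminus T)$. The rest of $U$ is the clopen set $Z_p^*$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{theorem}[PFA]\label{pfamain}
Let $w$ be slow with $w\to\infty$, and let $G$ be $\Poset(w,1)$-generic.
In $V[G]$ there are $\aleph_3$ autohomeomorphisms $h$ of $T$ for which the
spaces $K_h=A\bowtie_hA$ are pairwise non-homeomorphic and do not embed in
any basically disconnected space.
\end{theorem}

Theorem~\ref{main} follows on taking for $V$ the usual model of
$\mathrm{PFA}+2^{\aleph_2}=\aleph_3$, since a poset of size $\aleph_2$
preserves this equality.

We work in $V[G]$. The plan is to show that $T$ has a great many
autohomeomorphisms, while homomorphisms into $\Clop(A)$ are locally
controlled by only $\aleph_2$ objects.

Let $\Balg=\Clop(T)$ and $u=\{U:\bigcup_{n\in U}I_n\in x^0\}$. Then $u$ is
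a $P$-point. For flat $Y$, the set $Y^*$ meets $T$ exactly when
$\{n:Y_n\neq\emptyset\}\in u$. So Proposition~\ref{tie}(1) identifies
$\Balg$ with the ultraproduct $\prod_n\mathcal P(w(n))/u$. The following
argument is in the spirit of \cite{ER}.

\begin{lemma}\label{saturated}
The Boolean algebra $\Balg$ is saturated and has cardinality $\aleph_2$.
\end{lemma}

\begin{proof}
Let $\Sigma(v)$ be a finitely satisfiable set of at most $\aleph_1$
formulas, closed under conjunction. Replace its parameters by representing
sequences, so that $\Sigma\in V$. By Corollary~\ref{directed} there is
$p\in G$ such that each $\sigma\in\Sigma$ is satisfiable in
$\mathcal P(w(n))$ for almost all $n$ with $R_p\cap I_n\neq\emptyset$.

In $V$, let $q\supset^*p$. The sets
\[
 \{(n,y):|R_q\cap I_n|\geq t_\ell(n)\text{ and }
 \mathcal P(w(n))\models\sigma(y)\}
 \qquad(\sigma\in\Sigma,\ \ell<\omega)
\]
are infinite and downward directed. Take an infinite pseudointersection
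and thin it to a function $\langle Y_n:n\in U\rangle$. The set
$R_q\cap\bigcup_{n\in U}I_n$ is large. Filling the rest of $R_q$ gives a
condition which forces that $U\in u$ and that this function realizes
$\Sigma$. Hence $\Balg$ is $\aleph_2$-saturated. It is infinite and has
size at most $\cont=\aleph_2$.
\end{proof}

Let $\mathbb G$ be the set of partial elementary maps of $\Balg$ whose
domain, and hence whose range, is an elementary subalgebra of size
$\aleph_1$. Order $\mathbb G$ by extension. An autohomeomorphism $h$ of $T$
\emph{meets} a subset of $\mathbb G$ if the automorphism $c\mapsto h[c]$ of
$\Balg$ extends one of its members.

\begin{lemma}\label{avoid}
\begin{enumerate}
\item If $g\in\mathbb G$, the sets $X,Z\subset\Balg$ are countable, and
$X\cap\dom g=\emptyset$, then some extension $g'\in\mathbb G$ of $g$ has
$X\subset\dom g'$ and $g'[X]\cap Z=\emptyset$.
\item Any $\aleph_2$ dense subsets of $\mathbb G$ are met by a single
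autohomeomorphism of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $g$ to transfer the type of $X$ over $\dom g$, and add the
formulas $v_c\neq z$ for $c\in X$ and $z\in Z$. Those with $z\in\ran g$ are
already present. The others hold for all values of the variables in
$\ran g$, where the transferred type is finitely satisfiable. By saturation
we can realize the enlarged type and then extend the domain to an
elementary subalgebra. Part (2) is a back-and-forth construction of length
$\omega_2$, taking unions at limit stages.
\end{proof}

The graph in the next proof, and the way it is used, come from
Veli\v{c}kovi\'c \cite{Vel}; see also Farah \cite{Far}. Note that $\Phi$
need not vanish on finite sets.

\begin{lemma}\label{capture}
There is a family $\mathcal T$ of at most $\aleph_2$ functions from
$\mathcal P(\omega)$ to $[\Balg]^{\leq\omega}$ with the following property.
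Suppose that $\Phi:\mathcal P(\omega)\to\Clop(A)$ preserves binary unions
and intersections. Suppose also that $C\subset\omega$, that
$\lambda:C\to2^{<\omega}$ is finite-to-one, and that
$C^r=\{j\in C:\lambda(j)\subset r\}$ is infinite for all $r\in2^\omega$.
Then there are $r\in2^\omega$ and $\Psi\in\mathcal T$ such that
$\Phi(b)\cap T\in\Psi(b)$ for every $b\subset C^r$.
\end{lemma}

\begin{proof}
The poset $\Sposet/G$ is ccc and of size $\aleph_2$, so it has only
$\aleph_2$ nice names for reals. For each nice name for a code of a
sequence of Borel functions $\dot\Gamma_k:\mathcal P(\omega)\to\mathcal P(M)$,
put into $\mathcal T$ the function
\[
 \Psi(b)=\{Y^*\cap T:\text{some condition forces }
 \dot\Gamma_k(\check b)=\check Y\text{ for some }k\}.
\]
Its values are countable by the ccc.

Let $\Phi$ and $\lambda$ be given, and let $\rho:M^*\to A$ be the
retraction that equals $F$ on $B$. For $b\subset\omega$ choose
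$\tilde b\subset M$ with $\tilde b^*=\rho^{-1}[\Phi(b)]$. Then
$\tilde b^*\cap T=\Phi(b)\cap T$, and $b\mapsto\tilde b$ preserves unions
and intersections mod finite. It is enough to find $r\in V$, and Borel
functions $\Gamma_k$ in $V[H]$, such that each $b\subset C^r$ in $V$ has
$\tilde b=^*\Gamma_k(b)$ for some $k$. For the rest of the proof identify
$M$ with $\omega$.

Let $\mathcal Y$ be the set of pairs $(a,b)$ such that $a$ is infinite and
$b\subset a\subset C^r$ for some $r$. This $r$ is unique, and we call it
$r(a)$. Topologize $\mathcal Y$ by identifying $(a,b)$ with
$(a,b,\tilde a,\tilde b)\in\mathcal P(\omega)^4$. Join $(a,b)$ and
$(a',b')$ if
\begin{enumerate}
\item[(i)] $r(a)\neq r(a')$,
\item[(ii)] $a\cap b'=a'\cap b$, and
\item[(iii)] $\tilde a\cap\tilde b'\neq\tilde a'\cap\tilde b$.
\end{enumerate}
Condition (i) is witnessed by $j\in a$ and $j'\in a'$ with $\lambda(j)$ and
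$\lambda(j')$ incomparable. These witnesses confine $a\cap a'$ to a fixed
finite set, on which (ii) is decided. So the graph is open.

Suppose that there is an uncountable clique, and let $d$ be the union of
its second coordinates. By (ii), each member $(a,b)$ has $d\cap a=b$, so
$\tilde d\cap\tilde a$ and $\tilde b$ agree from some $n$ on. Two members
have the same $n$, the same $\tilde a\cap n$ and the same $\tilde b\cap n$.
They violate (iii).

By Lemma~\ref{graph}, in $V[H]$ we can write
$\mathcal Y=\bigcup_k\mathcal Y_k$ with each $\mathcal Y_k$ independent. Let
$\mathcal Z_k$ be a countable dense subset of $\mathcal Y_k$. Choose
$r\in2^\omega\cap V$ different from $r(a')$ for all
$(a',b')\in\bigcup_k\mathcal Z_k$. Each such $a'$ meets $C^r$ in a finite
set. So for each $n$ there is $n^+>n$ with the following property: if
$k\leq n$, then every member of $\mathcal Y_k$ agrees below $n$, in all four
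coordinates, with some $(a',b')\in\mathcal Z_k$ such that
$a'\cap C^r\subset n^+$. Since $\Sposet$ is $\omega^\omega$-bounding, there
is a sequence $0=n_0<n_1<\cdots$ in $V$ such that $n_{l+1}\geq n_l^+$ and
$C^r$ meets each $[n_l,n_{l+1})$. Let $a^0$ and $a^1$ be the parts of $C^r$
in the intervals of even and of odd index.

Let $a$ be one of $a^0,a^1$, and suppose that $(a,b)\in\mathcal Y_k$. We
claim that
\begin{equation}\label{borel}
 \tilde a\cap\tilde b=\tilde a\cap\bigcup
 \{\tilde b':(a',b')\in\mathcal Z_k,\ a\cap b'=a'\cap b\}.
\end{equation}
Each $(a',b')$ on the right satisfies (i) and (ii) with $(a,b)$. By
independence, $\tilde a\cap\tilde b'=\tilde a'\cap\tilde b\subset\tilde b$.
Conversely, let $j\in\tilde b$. Take $l$ with $n_l>j,k$ and
$a\cap[n_l,n_{l+1})=\emptyset$. Take $(a',b')\in\mathcal Z_k$ that agrees
with $(a,b)$ below $n_l$ and has $a'\cap C^r\subset n_{l+1}$. Then
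$j\in\tilde b'$. Also $a\cap a'\subset n_l$, so $a\cap b'=a'\cap b$. This
proves \eqref{borel}.

For fixed $a$ and $k$ the right side of \eqref{borel} is a Borel function
of $b$, and the left side is almost equal to $\tilde b$. Applying these
functions to $b\cap a^0$ and $b\cap a^1$ and taking unions gives the
required countable list.
\end{proof}

The space $K_h$ is compact and zero-dimensional. We call the two copies of
$A$ in it $A_0$ and $A_1$, and regard $T$ as a subset of $K_h$ through
$A_0$. Let $T'$ be the non-empty set of non-isolated points of $T$. Say
that $h$ is \emph{wild} if no neighbourhood in $K_h$ of a point of $T'$
embeds in a basically disconnected space. The obstruction to embedding
used below is the one exploited by van Douwen and van Mill \cite{vDvM}.

\begin{lemma}\label{wild}
There are $\aleph_2$ dense subsets of $\mathbb G$ such that every $h$
meeting them is wild.
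\end{lemma}

\begin{proof}
Fix an infinite $C\subset\omega$, functions $\Psi_0,\Psi_1\in\mathcal T$,
and a sequence $\langle c_n\rangle$ in $\Balg$. There are $\aleph_2$ such
choices. Call $\{n:c_n\subset c\}$ the \emph{trace} of $c\in\Balg$. Consider
the set of $g\in\mathbb G$ for which there is $b\subset C$ such that every
$c\in\Psi_0(b)$ with trace $b$ lies in $\dom g$ and has
$g(c)\notin\Psi_1(b)$. This set is dense: given $g$, choose $b\subset C$
that is not the trace of any of the $\aleph_1$ members of $\dom g$, and
apply Lemma~\ref{avoid}(1).

Let $h$ meet all these sets. Suppose that a clopen $W\subset K_h$ meets
$T'$ and is a subspace of a basically disconnected space $X$. Choose
disjoint clopen sets $W_n\subset W$ $(n<\omega)$, each meeting $T$. By
compactness there are disjoint clopen $D_n\subset X$ with $D_n\cap W=W_n$.
For $b\subset\omega$ and $i<2$ put
\[
 \Phi_i(b)=A_i\cap W\cap\operatorname{cl}_X\bigcup_{n\in b}D_n ,
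\]
regarded as a subset of $A$. The closures here are clopen in $X$, so each
$\Phi_i$ maps into $\Clop(A)$ and preserves unions and intersections.
Moreover
\begin{equation}\label{match}
 h[\Phi_0(b)\cap T]=\Phi_1(b)\cap T .
\end{equation}
Apply Lemma~\ref{capture} to $\Phi_0$, and then to $\Phi_1$ inside the set
obtained, each time with $\lambda$ a bijection. This gives an infinite $C$
and $\Psi_0,\Psi_1\in\mathcal T$ with $\Phi_i(b)\cap T\in\Psi_i(b)$ for all
$b\subset C$. With $c_n=W_n\cap T$, the trace of $\Phi_0(b)\cap T$ is $b$.
Since $h$ meets the dense set given by these data, \eqref{match} fails for
some $b$, a contradiction.
\end{proof}

It remains to tell the spaces $K_h$ apart. A \emph{local symmetry} is a
homeomorphism $\theta$ between clopen subsets of $A$ that maps
$T\cap\dom\theta$ onto $T\cap\ran\theta$.

\begin{lemma}\label{symmetry}
There is a family $\mathcal S$ of at most $\aleph_2$ functions from $\Balg$
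to $[\Balg]^{\leq\omega}$ with the following property. If $\theta$ is a
local symmetry and $c\in\Balg$ is an infinite subset of $\dom\theta$, then
there are an infinite $c'\subset c$ in $\Balg$ and $\Psi\in\mathcal S$ such
that $\theta[d]\in\Psi(d)$ for all $d\in\Balg$ with $d\subset c'$.
\end{lemma}

\begin{proof}
Identify $\omega$ with $\{(n,j):j<w(n)\}$. Each $b\subset\omega$, with
sections $b_n$, then determines the flat set
$\hat b=\bigcup_nI_n\times b_n$. For each $d\in\Balg$ fix $b(d)$ whose flat
set represents $d$. Let $\mathcal S$ consist of the functions
$d\mapsto\Psi(b(d)\cap D)$, where $\Psi\in\mathcal T$ and $D\subset\omega$.

As $c$ is infinite, the sizes of the sections of $b(c)$ tend to infinity
along $u$. As $u$ is a $P$-point, they are at least $2$ and tend to
infinity on some $U\in u$. Let $C$ be the part of $b(c)$ over $U$. For
$n\in U$ let $\ell_n$ be the largest $\ell$ with $\ell2^\ell\leq|C_n|$. Let
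$\lambda$ map $\{n\}\times C_n$ onto level $\ell_n$ of $2^{<\omega}$, with
all fibres of size at least $\ell_n$. Then $\lambda$ is finite-to-one, and
each $C^r$ represents an infinite clopen subset of $c$. Apply
Lemma~\ref{capture} to $\Phi(b)=\theta[\hat b^*\cap\dom\theta]$, and let
$c'$ be represented by the resulting $C^r$.
\end{proof}

\begin{lemma}\label{factor}
Suppose that $h$ and $h'$ are wild and that $K_h\cong K_{h'}$. Then there
are local symmetries $\theta_0,\theta_1$ and a map
$\eta\in\{h',(h')^{-1}\}$ such that $h=\theta_1\circ\eta\circ\theta_0$ on
some infinite $c\in\Balg$.
\end{lemma}

\begin{proof}
We first check that $T'$ is exactly the set of points of $K_h$ that have no
neighbourhood homeomorphic to $\Nstar$. Points of $T'$ have none, because
$h$ is wild. Points outside $T$ have one of the form $[a_p]$. Let $t$ be
isolated in $T$. Then $\{t\}$ and $\{h(t)\}$ are represented by flat sets
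$Y$ and $Z$ with $|Y_n|=|Z_n|=1$ for all $n$. The bijection $Y\to Z$ that
commutes with $\pi$ carries $Y^*\cap A$ onto $Z^*\cap A$ and $t$ to $h(t)$.
So $t$ has a neighbourhood consisting of two copies of $Y^*\cap A$ joined
at $t$. Since $Y^*$ is $F$-invariant, this neighbourhood is homeomorphic to
$Y^*$.

The same holds in $K_{h'}$, so a homeomorphism $\Theta:K_h\to K_{h'}$ maps
$T'$ onto $T'$. Next, $\Theta[T]\setminus T$ is finite. Otherwise a
countable subset of it would accumulate at a point of $\Theta[T']=T'$,
although $T$ is a $P$-set in $K_{h'}$. Likewise $\Theta^{-1}[T]\setminus T$
is finite. Fix $t\in T'$. We can now choose a clopen neighbourhood $W$ of
$t$ such that $\Theta[W\cap T]=\Theta[W]\cap T$.

The space $K_{h'}\setminus T$ is the disjoint union of its open subsets
$A_0\setminus T$ and $A_1\setminus T$. By Proposition~\ref{tie}(3) we may
shrink $W$ around $t$ so that, for each $i<2$, $\Theta$ maps
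$(W\cap A_i)\setminus T$ into just one of them, say
$A_{\varepsilon(i)}\setminus T$. The neighbourhood $\Theta[W]$ of
$\Theta(t)\in T$ meets both, so $\varepsilon(0)\neq\varepsilon(1)$. Hence
$\Theta_i=\Theta\restriction(W\cap A_i)$ has range
$\Theta[W]\cap A_{\varepsilon(i)}$ and is a local symmetry. On $c=W\cap T$
we have $\Theta_1\circ h=\eta\circ\Theta_0$, where $\eta=h'$ if
$\varepsilon(0)=0$ and $\eta=(h')^{-1}$ otherwise. Take
$\theta_0=\Theta_0$ and $\theta_1=\Theta_1^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pfamain}]
Let $\mathcal H$ be a set of at most $\aleph_2$ wild maps. We find a wild
$h$ with $K_h\not\cong K_{h'}$ for all $h'\in\mathcal H$. A recursion of
length $\omega_3$ then proves the theorem.

Fix a map $\eta$ that is a member of $\mathcal H$ or the inverse of one, an
infinite $c\in\Balg$, and $\Psi_0,\Psi_1\in\mathcal S$. For $d\in\Balg$ the
set
\[
 \Xi(d)=\bigcup\{\Psi_1(\eta[d']):d'\in\Psi_0(d)\}
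\]
is countable. By saturation $c$ has $\aleph_2$ clopen subsets. So, by
Lemma~\ref{avoid}(1), densely many $g\in\mathbb G$ have $g(d)\notin\Xi(d)$
for some $d\subset c$ in $\dom g$. By Lemma~\ref{avoid}(2), choose $h$
meeting all these dense sets and those of Lemma~\ref{wild}.

Suppose that $K_h\cong K_{h'}$ with $h'\in\mathcal H$, and take
$\theta_0,\theta_1,\eta,c$ from Lemma~\ref{factor}. Apply
Lemma~\ref{symmetry} to $\theta_0$ and $c$, obtaining $c_0$ and $\Psi_0$.
Apply it again to $\theta_1$ and $\eta[\theta_0[c_0]]$, obtaining $c_1$ and
$\Psi_1$. Then $h[d]\in\Xi(d)$ for every clopen subset $d$ of the infinite
set $\theta_0^{-1}[\eta^{-1}[c_1]]\in\Balg$. This contradicts the choice of
$h$.
\end{proof}

\section{Proof of Theorem \ref{two}}

In this section $w=1$, so that $M=\N$ and $T=\{x^e:e<\nu\}$. Put
$A^e=A\cap(N^e)^*$ and $B^e=B\cap(N^e)^*$.

\begin{theorem}[PFA]\label{pfatwo}
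If $G$ is $\Poset(1,\nu)$-generic, then the following hold in $V[G]$.
\begin{enumerate}
\item Each $x^e$ is a symmetric tie-point of $(N^e)^*$, witnessed by
$A^e,B^e$, and $\tau(x^e)=2$.
\item If $\emptyset\neq E\subset\nu$, then
$O_E=\bigcup_{e\in E}(A^e\setminus\{x^e\})$ is not homeomorphic to a dense
subspace of $\Nstar$.
\item If $\nu=1$, then $\Nstar$ has a tie-point that is not symmetric.
\end{enumerate}
\end{theorem}

The case $\nu=2$ gives Theorem~\ref{two}, because each $(N^e)^*$ is a copy
of $\Nstar$ and each of $A^0$, $A^1$ and $A^0\bowtie_{x^0=x^1}A^1$ is a
compactification of some $O_E$. The case $\nu=1$ answers
\cite[Question 4.1]{DS2}.

Part (1) follows from Proposition~\ref{tie}. Indeed, a clopen subset of
$(N^e)^*\setminus\{x^e\}$ either contains or misses a deleted neighbourhood
of $x^e$ in $A^e$, and by symmetry the same holds in $B^e$.

For the other parts we quote a result of Shelah and Stepr\=ans
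\cite{SS,St} in the form given in \cite[Lemma 1.1]{DS2}. A map is
\emph{trivial} on $a$ if its restriction to $a^*$ is induced by a function
on $a$ that is one-to-one on a cofinite set.

\begin{lemma}[PFA]\label{quoted}
After forcing with $\Poset_2$ or with $\Poset_2\times\Poset_2$, each
autohomeomorphism of $\Nstar$ is trivial on all but countably many members
of any almost disjoint family.
\end{lemma}

Fix $E$, put $N^E=\bigcup_{e\in E}N^e$, and let $L=\bigcup_n[I_n]^2$.

\begin{lemma}\label{pairs}
Let $\theta$ be a homeomorphism of $O_E$ onto an open subset of $\Nstar$.
There are $p\in G$ and $\varphi:L\to\N$ such that, for every $q\in G$,
$\theta$ is trivial on $a_q\cap N^E\cap R_p$ and is induced there by
$i\mapsto\varphi\{i,q(i)\}$.
\end{lemma}

\begin{proof}
Suppose first that for each $p\in G$ there is $q\in G$ such that $\theta$
is not trivial on $a_q\cap N^E\cap R_p$. By Corollary~\ref{directed} there
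is then a $\subset^*$-increasing sequence $p_\alpha\in G$
$(\alpha\leq\omega_1)$ such that $\theta$ is trivial on none of the almost
disjoint sets $a_{p_{\alpha+1}}\cap N^E\cap R_{p_\alpha}$. These sets are
almost contained in $a=a_{p_{\omega_1}}\cap N^E$, and $\theta$ maps $a^*$
homeomorphically onto a clopen set $b^*$. After identifying $a$ and $b$
with $\N$, this contradicts Lemma~\ref{quoted}.

So there is $p\in G$ such that, for each $q\in G$, some function $f_q$
witnesses that $\theta$ is trivial on $a_q\cap N^E\cap R_p$. Extend $f_q$
to $\dom q$ by a fixed constant value. Two almost one-to-one functions that
induce the same map are almost equal, so Lemma~\ref{local} applies and
gives the result for a stronger $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pfatwo}(2)]
Suppose that $\theta$ embeds $O_E$ densely in $\Nstar$. Its range is open,
since $O_E$ is locally compact. Take $p$ and $\varphi$ from
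Lemma~\ref{pairs}, and $Z$ with $Z^*=\theta[(a_p\cap N^E)^*]$. Let
$r\supset p$ force all of this, and work in $V$. For $q\supset^*r$ let
$q^\circ$ be the set of pairs of $q$ that lie in $N^E\cap R_p$. Since $q$
forces $q\in\dot G$, we have:
\begin{equation}\label{injective}
\begin{gathered}
 \varphi\text{ is one-to-one on a cofinite subset of }q^\circ,\\
 \text{and }\varphi[q^\circ]\cap Z\text{ is finite.}
\end{gathered}
\end{equation}

Let $X_n=R_r\cap N^E\cap I_n$ and $J_n=\varphi\bigl[[X_n]^2\bigr]$. Adding
at most two pairs from each $X_n$ to $r$ always gives a condition. So, by
\eqref{injective}, no integer belongs to infinitely many $J_n$. By filling
all blocks outside a suitable sparse set, we may therefore assume that the
$J_n$ are pairwise disjoint. The same use of \eqref{injective}, applied to
this new $r$, shows that for almost all $n$
\begin{enumerate}
\item[(a)] $\varphi$ takes different values on disjoint pairs from $X_n$;
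\item[(b)] $J_n$ is disjoint from $Z\cup\varphi[r^\circ]$.
\end{enumerate}
Let $S$ be the infinite set of those $n$ that satisfy (a), (b) and
$|X_n|\geq6$.

Fix $n\in S$. Call $i\in X_n$ a \emph{centre} if $\varphi$ is constant on
the pairs from $X_n$ that contain $i$. If $i\neq j$ were centres, then
$\varphi\{i,k\}=\varphi\{i,j\}=\varphi\{j,l\}$ for any two further points
$k,l$, contrary to (a). So we can pick distinct $i,j\in X_n$ that are not
centres. Put $z_n=\varphi\{i,j\}$. The sets
\[
 \{k\in X_n\setminus\{i,j\}:\varphi\{i,k\}\neq z_n\},\qquad
 \{k\in X_n\setminus\{i,j\}:\varphi\{j,k\}\neq z_n\}
\]
are non-empty. They are not one and the same singleton, since two further
points would then violate (a). Choose $i'$ from the first and $j'\neq i'$
from the second.

Let $q$ be obtained from $r$ by adding $\{i,i'\}$ and $\{j,j'\}$ for every
$n\in S$, and let $D=\{z_n:n\in S\}$, an infinite set. In $X_n$, any pair of
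an extension of $q$ is one of these two or is disjoint from $\{i,j\}$, so
its value is not $z_n$. Together with (b) and the disjointness of the
$J_n$, this shows that $D$ is almost disjoint from
$Z\cup\varphi[(q')^\circ]$ for every $q'\supset^*q$. But $q$ forces that
the range of $\theta$ is covered by the sets
$(Z\cup\varphi[(q')^\circ])^*$ with $q\subset^*q'\in\dot G$. Hence $q$
forces that this range misses $D^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pfatwo}(3)]
We find the point in $L^*\cong\Nstar$. By Lemma~\ref{basic}(2), the sets
$L\cap[R_p]^2$ $(p\in G)$ generate an ultrafilter $y$ on $L$. Regard
conditions as subsets of $L$ and put $O=\bigcup_{p\in G}p^*$. The maps
$i\mapsto\{i,p(i)\}$ induce a homeomorphism $\iota$ of $A\setminus\{x^0\}$
onto the open set $O$. Thus $O$ is not compact, while its part outside
$(L\cap[R_p]^2)^*$ is the clopen set $p^*$. It follows that
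$\overline O=O\cup\{y\}$.

For each $p\in G$, some $q\in G$ has at least two pairs in $R_p\cap I_n$
for infinitely many $n$. The pairs in $L\cap[R_p\cap\dom q]^2$ that do not
belong to $q$ then form an infinite set almost disjoint from every member
of $G$. So $L^*\setminus\overline O$ also accumulates at $y$, and $y$ is a
tie-point.

Let $\Lambda$ be any autohomeomorphism of $L^*$ that fixes $y$. Applying
Lemma~\ref{pairs} to $\Lambda\circ\iota$, we get $p\in G$ and
$\varphi:L\to L$ such that $\Lambda$ agrees with $\beta\varphi$ on
$O\setminus p^*$. By continuity $\beta\varphi(y)=y$. A function that maps
an ultrafilter to itself is the identity on a member of that ultrafilter.
Hence $\Lambda$ fixes all points of $O$ that are sufficiently near $y$. So
$y$ is not the only fixed point of any involution.
\end{proof}

\section{Questions}

\begin{question}
Can a 2-to-1 image of $\Nstar$ fail to be a zero-dimensional $F$-space?
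\end{question}

\begin{question}
Can there be symmetric tie-points $x,y$ for which $A_0\bowtie_{x=y}A_1$
does not embed in $\beta\N$?
\end{question}

\begin{remark}
Lemma~\ref{wild} needs $T$ to be infinite. In the spaces $K_h$ of
Theorem~\ref{pfamain}, every isolated point of $T$ has a neighbourhood
homeomorphic to $\Nstar$.
\end{remark}

\begin{question}
Let $K$ be one of the spaces $K_h$ of Theorem~\ref{pfamain}, or one of the
spaces $A^e$ of Theorem~\ref{pfatwo}. Is the Banach space $C(K)$ isomorphic
to $\ell_\infty/c_0$?
\end{question}

\begin{remark}
By an observation of Koszmider recalled in \cite{DS3}, a negative answer
for $A^e$ would show that $\ell_\infty/c_0$ need not be primary.
\end{remark}

\begin{thebibliography}{99}

\bibitem{vDvM}
E.~K. van Douwen and J.~van Mill, \emph{Subspaces of basically disconnected
spaces or quotients of countably complete Boolean algebras}, Trans. Amer.
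Math. Soc. \textbf{259} (1980), 121--127.

\bibitem{Dow}
A.~Dow, \emph{Two to one images and PFA}, Israel J. Math. \textbf{156}
(2006), 221--241.

\bibitem{DS1}
A.~Dow and S.~Shelah, \emph{Tie-points and fixed-points in $\N^*$},
Topology Appl. \textbf{155} (2008), 1661--1671; arXiv:0711.3037.

\bibitem{DS2}
A.~Dow and S.~Shelah, \emph{More on tie-points and homeomorphism in
$\N^*$}, Fund. Math. \textbf{203} (2009), 191--210. Numbered references are
to arXiv:0711.3038.

\bibitem{DS3}
A.~Dow and S.~Shelah, \emph{Asymmetric tie-points and almost clopen subsets
of $\N^*$}, Comment. Math. Univ. Carolin. \textbf{59} (2018), 451--466;
arXiv:1801.02523.

\bibitem{DT}
A.~Dow and G.~Techanie, \emph{Two-to-one continuous images of $\N^*$},
Fund. Math. \textbf{186} (2005), 177--192.

\bibitem{DV}
A.~Dow and J.~Vermeer, \emph{Not all $\sigma$-complete Boolean algebras are
quotients of complete Boolean algebras}, Proc. Amer. Math. Soc.
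\textbf{116} (1992), 1175--1177.

\bibitem{ER}
E.~Ellentuck and R.~v.~B. Rucker, \emph{Martin's axiom and saturated
models}, Proc. Amer. Math. Soc. \textbf{34} (1972), 243--249.

\bibitem{Far}
I.~Farah, \emph{Analytic quotients: theory of liftings for quotients over
analytic ideals on the integers}, Mem. Amer. Math. Soc. \textbf{148}
(2000), no.~702.

\bibitem{SS}
S.~Shelah and J.~Stepr\=ans, \emph{Somewhere trivial autohomeomorphisms},
J. London Math. Soc. (2) \textbf{49} (1994), 569--580.

\bibitem{St}
J.~Stepr\=ans, \emph{The autohomeomorphism group of the \v{C}ech--Stone
compactification of the integers}, Trans. Amer. Math. Soc. \textbf{355}
(2003), 4223--4240.

\bibitem{Tod}
S.~Todor\v{c}evi\'c, \emph{Partition problems in topology}, Contemp. Math.
\textbf{84}, Amer. Math. Soc., Providence, RI, 1989.

\bibitem{Vel}
B.~Veli\v{c}kovi\'c, \emph{OCA and automorphisms of
$\mathcal P(\omega)/\mathrm{fin}$}, Topology Appl. \textbf{49} (1993),
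1--13.

\end{thebibliography}

\end{document}
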